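# Sharp occupation asymptotics for coalescing random walk on Galton–Watson trees and stationary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_t(v)$ be the probability that coalescing random walk occupies the vertex $v$ at time $t$. We prove that on almost every infinite supercritical Galton–Watson tree, $t\,p_t(v)$ converges at every vertex to a deterministic constant, which we identify. No further assumption on the offspring law is needed. We prove the corresponding result on stationary random graphs, unimodular or not, under a moment condition on the effective resistance. We also obtain an exponential limit law for the voter cluster and a strong law for the occupation time.

## 1. Introduction

Graphs are simple, connected and locally finite. The random walk $X$ crosses each edge at rate 1, so its generator is $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. We assume that it does not explode; this is automatic in Theorems 1 and 2. Its transition kernel $q_t(x,y)$ is symmetric. Put
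$$R(x)=\int_0^\infty q_t(x,x)\,dt,\qquad \Phi(x)=(1+R(x))\log^2(e+R(x)).$$
Thus $R(x)$ is the effective resistance from $x$ to infinity. If $\tau$ is the meeting time of two independent walks, put
$$\alpha_s(x)=\sum_{y\sim x}P_{x,y}(\tau>s),\qquad \alpha_\infty(x)=\sum_{y\sim x}P_{x,y}(\tau=\infty).$$

In *coalescing random walk* (CRW), each directed edge $(x,y)$ carries a rate 1 Poisson clock. When it rings, all particles at $x$ move to $y$. Start with one particle per vertex, let $N_t(v)$ be the number of these particles at $v$ at time $t$, and let $p_t(v)=\mathbb P(N_t(v)>0)$. By duality, $N_t(v)$ is distributed as the size of the voter model cluster of $v$. The symbols $\mathbb P$ and $P_v$ always refer to a fixed graph, and $\mathbf P$ to the law of a random graph.

### Previous results

Bramson and Griffeath [7], building on Sawyer [15], found the limit of $tp_t$ on $\mathbb Z^d$, $d\ge3$. Van den Berg and Kesten [5, 6] gave another approach, through the approximate equation $p'\approx-\alpha p^2$.

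Benjamini, Foxall, Gurel-Gurevich, Junge and Kesten [4] proved that $p_t(v)\ge 1/(1+Dt)$ when degrees are at most $D$. They also proved $p_t(v)\ge c/(t\log t)$ on Galton–Watson trees whose offspring law has an exponential tail. Both bounds give *site recurrence*: every vertex is visited at arbitrarily large times. They asked about weaker degree assumptions and about stationary graphs.

Foxall, Hutchcroft and Junge [9] proved site recurrence on unimodular random graphs of finite expected degree, through the annealed bound $\mathbf E\,\mathbb E N_t(o)^2\le1+2t\,\mathbf E\deg(o)$.

The sharpest results we know of beyond lattices are due to Hermon, Li, Yao and Zhang [11]. For infinite graphs they identify:

* the limit of $tp_t$ on transient *unimodular transitive* graphs;
* the *annealed* limit of $t\,\mathbf E p_t(o)$ on unimodular Galton–Watson trees whose degrees are *bounded and at least 3*.

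They prove the corresponding limit laws for cluster sizes, and they point to Poisson and power-law degrees as open cases. They also give order-of-magnitude bounds for general chains, and results for finite graphs, which we do not consider.

### New results

Say that CRW is *mean-field at $v$ with constant $\alpha\in(0,\infty)$* if the following hold as $t\to\infty$.

* **(M1)** $t\,p_t(v)\to1/\alpha$.
* **(M2)** Conditionally on $N_t(v)>0$, the ratio $N_t(v)/(\alpha t)$ converges in law to an exponential variable of mean 1.
* **(M3)** $\dfrac1{\log t}\displaystyle\int_0^t\mathbf 1\{N_s(v)>0\}\,ds\to1/\alpha$ almost surely.

**Theorem 1.** Let $T$ be a Galton–Watson tree whose offspring law $(\pi_k)_{k\ge0}$ has mean in $(1,\infty]$, and let $\varrho$ be the extinction probability. Join the roots of two independent copies of $T$ by an edge. Let $\beta$ be the annealed probability that independent walks started at the two ends of this edge never meet. Then $\beta>0$, and for almost every infinite $T$, CRW on $T$ is mean-field at every vertex, with
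$$\lim_{t\to\infty}t\,p_t(v)=\frac1\alpha=\frac1\beta\sum_{k\ge0}\pi_k\,\frac{1-\varrho^{k+1}}{k+1}.$$

This replaces the bound $c/(t\log t)$ of [4] by the exact asymptotics. In contrast to [11], the convergence holds for almost every tree, and leaves, vertices of degree two and arbitrarily heavy tails are allowed.

A random rooted graph $(G,o)$ is *stationary* if its law $\mathbf P$ is unchanged when the root moves to a uniformly chosen neighbour [3]. Let $\hat{\mathbf P}$ be $\mathbf P$ biased by $1/\deg(o)$. Then $\hat{\mathbf E}\deg(o)<\infty$ automatically. Every unimodular law of finite expected degree has the form $\hat{\mathbf P}$. Let $\mathcal I$ be the $\sigma$-field of events that do not depend on the root.

**Theorem 2.** Let $(G,o)$ be an infinite stationary random graph, and let $\alpha=\hat{\mathbf E}[\alpha_\infty(o)\mid\mathcal I]\in[0,\infty)$.

1. Almost surely, $\liminf_t t\,p_t(v)\ge1/\alpha$ for every $v$, where $1/0=\infty$. In particular, CRW is site recurrent.
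2. If $\hat{\mathbf E}\Phi(o)<\infty$, then almost surely $\alpha>0$ and CRW is mean-field at every vertex with constant $\alpha$. Moreover, $t\,p_t(o)\to1/\alpha$ in $L^1(\hat{\mathbf P})$.

Part 2 contains both limits from [11] listed above. It gives $tp_t\to R(o)$ on *every* transient transitive graph, including the nonunimodular ones. It also applies to supercritical percolation clusters in $\mathbb Z^d$, $d\ge3$. It becomes false if the hypothesis is weakened to $\hat{\mathbf E}R(o)^\gamma<\infty$ for all $\gamma<1$. These points are explained in Section 8.

The proof uses an upper bound that needs neither homogeneity nor a bound on degrees.

**Theorem 3.** On every transient graph, for every $v$ and $t>0$,
$$p_t(v)\le\frac{5760}{t^2}\int_0^tE_v\Phi(X_r)\,dr.$$

Our method does not compute higher moments of cluster sizes. We prove a two-sided inequality for the local coalescence rate (Proposition 5) and integrate it along a single random walk path. This reduces (M1)–(M3) to a law of large numbers for the space-time capacity of that path, together with an integrability condition (Theorem 7).

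## 2. A two-sided inequality for the coalescence rate

In Sections 2–5 the graph is fixed. We allow a thinned start, in which vertices are initially occupied independently with probability $\theta\in(0,1]$. Let $\xi_t$ be the occupied set.

For distinct vertices, let $u_t(x)$, $u_t(x,y)$ and $u_t(x,y,z)$ be the probabilities that all the listed vertices lie in $\xi_t$. Set $u_t(x,x)=0$ and
$$k_t(x)=\sum_{y\sim x}u_t(x,y).$$
Since $\mathbb EN_t(x)=\sum_zq_t(z,x)=1$,
$$u_t(x)=1-\mathbb E(1-\theta)^{N_t(x)}\le\min\{\theta,p_t(x)\}.\tag{1}$$
For $\theta=1$ we have $u_t(x)=p_t(x)$.

Negative correlation inequalities of the following kind go back to Arratia [1]; see also [5, 6]. We give a proof by the usual semigroup argument for Harris's inequality [10].

**Lemma 4.** If $A_1,\dots,A_n,B$ are disjoint finite sets, then
$$\mathbb P(\xi_t\text{ meets every }A_i\text{ and }B)\le\mathbb P(\xi_t\text{ meets every }A_i)\,\mathbb P(\xi_t\text{ meets }B).$$

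*Proof.* First let the graph be finite. Denote the three probabilities by $J_t,F_t,H_t$, viewed as functions of the tuple of disjoint sets.

Let $\phi_{xy}$ send $x$ to $y$ and fix all other vertices. Then $\phi_{xy}(\xi)$ meets $A$ exactly when $\xi$ meets $\phi_{xy}^{-1}(A)$. Hence $J$, $F$ and $H$ all solve $\partial_tf=\mathcal Lf$, where $\mathcal L$ generates the chain that applies each $\phi_{xy}^{-1}$, $x\sim y$, to the tuple at rate 1.

Such a transition preserves disjointness and changes only the membership of $x$. If $B$ gains $x$, no $A_i$ grows. If $B$ loses $x$, no $A_i$ shrinks. So the product of the increments of $F_t$ and $H_t$ is never positive, and
$$\mathcal L(F_tH_t)\le F_t\mathcal LH_t+H_t\mathcal LF_t=\partial_t(F_tH_t).$$
Since $J_0=F_0H_0$, comparison gives $J_t\le F_tH_t$.

On an infinite graph, trace backwards from $(x,t)$ the set of sites whose particles would be at $x$ at time $t$. This is the voter cluster. At its jump times, its size performs a simple random walk absorbed at 0, so it jumps only finitely often. Thus $\mathbf 1\{x\in\xi_t\}$ is the almost sure limit of the same indicator along an exhaustion by finite induced subgraphs. The inequality passes to the limit. ∎

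Considering the clocks incident to $x$ and $y$ gives
$$(\partial_t-\Delta)u_t(x)=-k_t(x),\tag{2}$$
$$(\partial_t-\Delta_x-\Delta_y)u_t(x,y)=-2k_t(x)\mathbf 1_{x=y}-\Theta_t(x,y).\tag{3}$$
Here $\Theta_t(x,x)=0$, and for $x\ne y$,
$$\Theta_t(x,y)=\sum_{z\sim x,\,z\ne y}u_t(x,y,z)+\sum_{z\sim y,\,z\ne x}u_t(x,y,z).$$
Indeed, for $x\neq y$ the event $\{x,y\in\xi_t\}$ is destroyed at rate $\deg x+\deg y$. A ring of $(z,x)$ with $z\ne y$ creates it with probability $u_t(z,y)-u_t(x,y,z)$, and similarly for $(z,y)$. On the diagonal, (3) is the definition of $k_t$.

Lemma 4 gives
$$u_t(x,y)\le u_t(x)u_t(y),\qquad 0\le\Theta_t(x,y)\le k_t(x)u_t(y)+u_t(x)k_t(y).\tag{4}$$

We use Dynkin's formula in the following form. Let $Z$ be one walk, or a pair of independent walks, with generator $\mathcal A$. Suppose $f$ is bounded and $C^1$ in time, and $(\partial_t-\mathcal A)f\le h$, where $h$ has constant sign. Then, for $s\le t$,
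$$f_t(z)\le E_zf_{t-s}(Z_s)+\int_0^sE_zh_{t-r}(Z_r)\,dr,\tag{5}$$
with equality if $(\partial_t-\mathcal A)f=h$. To see this, stop $Z$ on leaving a finite set, and let the set grow using bounded and monotone convergence.

**Proposition 5.** For $0\le s\le t$ and every vertex $x$,
$$u_t(x)^2-\sum_zq_s(x,z)^2u_{t-s}(z)\;\le\;2\int_0^s\sum_zq_r(x,z)^2k_{t-r}(z)\,dr\;\le\;\Big(\sum_zq_s(x,z)u_{t-s}(z)\Big)^2.$$

*Proof.* Call the middle expression $I$. Apply (5) to (3) at $(x,x)$, dropping $\Theta$. This gives
$$0\le\sum_{y,z}q_s(x,y)q_s(x,z)u_{t-s}(y,z)-I.$$
The right-hand inequality now follows from (4).

Next put $c_t(y,z)=u_t(y)u_t(z)-u_t(y,z)$. By (2)–(4),
$$(\partial_t-\Delta_y-\Delta_z)c_t(y,z)\le2k_t(y)\mathbf 1_{y=z}.$$
With $f=q_s(x,\cdot)$, formula (5) therefore gives
$$u_t(x)^2=c_t(x,x)\le\sum_{y,z}f(y)f(z)c_{t-s}(y,z)+I.$$
The left-hand inequality follows because
$$\sum_yf(y)^2u_{t-s}(y)-\sum_{y,z}f(y)f(z)c_{t-s}(y,z)=\operatorname{Var}\Big(\sum_{y\in\xi_{t-s}}f(y)\Big)\ge0.\qquad∎$$

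Now fix $v$ and $t$. Let $X$ start at $v$, with filtration $(\mathcal F_r)$, and write $E=E_v$. For $0\le r\le t$ and $s\ge r$, define
$$M_r=u_{t-r}(X_r),\qquad K_r=k_{t-r}(X_r),\qquad m(r)=EM_r,\qquad g(r,s)=q_{s-r}(X_r,X_s).$$
By (2) and (5), $M_r-\int_0^rK_s\,ds$ is a martingale. Thus $M$ is a submartingale with values in $[0,\theta]$, and
$$m(0)=u_t(v),\qquad m(b)-m(a)=E\int_a^bK_r\,dr.$$

Let $s\le t$ and let $\sigma$ be a stopping time. By Proposition 5, the strong Markov property and Jensen's inequality, on $\{\sigma\le s\}$ we have
$$M_\sigma^2-E[g(\sigma,s)M_s\mid\mathcal F_\sigma]\;\le\;2E\Big[\int_\sigma^sg(\sigma,r)K_r\,dr\Bigm|\mathcal F_\sigma\Big]\;\le\;E[M_s^2\mid\mathcal F_\sigma].\tag{6}$$

## 3. The capacity of the path

Start independent, non-coalescing walkers $Y^z$, one at each vertex $z$, independently of $X$. Let $\mathsf P$ and $\mathsf E$ refer to these walkers with $X$ held fixed. At every time, the expected number of walkers at any given vertex is 1. Define
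$$\mathcal C(a,b)=\sum_z\mathsf P\big(Y^z_r=X_r\text{ for some }r\in[a,b]\big).$$
This is monotone and subadditive in the interval. It is unchanged if the walkers are instead started at time $a$. Freezing one path is also the device of [9], and first-meeting decompositions are standard in the study of moving traps; see [8].

Let $W_a$ be the sum over $z$ of the laws of the first meeting times in $[a,\infty)$, so that $W_a([a,b])=\mathcal C(a,b)$. Classifying the walkers at $X_s$ at time $s$ by their first meeting gives
$$\int_{[a,s]}g(r,s)\,W_a(dr)=1\qquad(s\ge a).$$
Since $\inf_{r\in[a,b]}g(r,b+1)>0$, this shows that $\mathcal C(a,b)<\infty$.

For $y>0$ define the stopping time $\sigma_y=\inf\{r\ge a:\mathcal C(a,r)\ge y\}$. Then $\{\sigma_y\le r\}=\{\mathcal C(a,r)\ge y\}$, and the last identity becomes
$$\int_0^\infty g(\sigma_y,s)\mathbf 1\{\sigma_y\le s\}\,dy=1\qquad(s\ge a).\tag{7}$$

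Since $\sum_zq_s(x,z)^2=q_{2s}(x,x)$,
$$E\Big[\int_r^\infty g(r,s)\,ds\Bigm|\mathcal F_r\Big]=\tfrac12R(X_r).\tag{8}$$
Let $\Lambda_z(a,b)=\int_a^b\mathbf 1\{Y_r^z=X_r\}\,dr$ and $\mathcal E(a,b)=\sum_z\mathsf E\Lambda_z(a,b)^2$. Then $\mathcal E(a,b)=2\int_a^b\int_r^bg(r,s)\,ds\,dr$, and so
$$\sum_z\mathsf E\Lambda_z(a,b)=b-a,\qquad E\,\mathcal E(a,b)\le\int_a^bER(X_r)\,dr.\tag{9}$$

Finally, decomposing at the last time two walks separate gives
$$P_{v,z}(\tau\le t)=q_{2t}(v,z)+2\int_0^t\sum_xq_s(v,x)q_s(z,x)\alpha_{t-s}(x)\,ds.\tag{10}$$
Summing over $z$,
$$E\,\mathcal C(0,t)=1+2\int_0^tE\alpha_{t-s}(X_s)\,ds.\tag{11}$$

## 4. Proof of Theorem 3

**Lemma 6.** On a transient graph, for $0\le a<b\le t$ and $\eta>0$,
$$E\int_a^bM_r\mathbf 1\{M_r>\eta\Phi(X_r)\}\,dr\le\frac{360\,m(b)}\eta.$$

*Proof.* For $\mu,L>0$ let
$$S=\{r\in[a,b]:M_r>\mu,\ R(X_r)\le L\},$$
and let $|S|$ be its Lebesgue measure. Mark each walker $Y^z$ at rate $1/L$ at those times $r\in S$ when $Y_r^z=X_r$.

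Let $U_s\in[0,1]$ be the $\mathsf E$-expected number of already marked walkers at $X_s$ at time $s$. Let $w_s$ be the intensity of first marks. Both processes are adapted to $X$, and
$$w_s=\frac{\mathbf 1_S(s)}L(1-U_s),\qquad U_s=\int_a^sw_r\,g(r,s)\,dr.$$
In particular $w\le\mathbf 1_S/L$. By (8) and the definition of $S$,
$$E\int_a^bw_s\,ds\ge\frac{E|S|}L-\frac1{L^2}E\int_S\int_r^bg(r,s)\,ds\,dr\ge\frac{E|S|}{2L}.$$

Now take $\sigma=r$ and $s=b$ in the left inequality of (6), multiply by $w_r$, and integrate:
$$\mu^2E\int_a^bw_r\,dr\le E\int_a^bw_rM_r^2\,dr\le E[U_bM_b]+2E\int_a^bU_sK_s\,ds\le3m(b).$$
Hence $E|S|\le6L\,m(b)/\mu^2$. Integrating this tail bound gives
$$E\int_a^bM_r\mathbf 1\{M_r>\mu,\ R(X_r)\le L\}\,dr\le\frac{12L\,m(b)}\mu.$$

If $j\ge1$ and $2^{j-1}\le1+R(x)<2^j$, then $\log(e+R(x))\ge j/3$, so $\Phi(x)\ge2^jj^2/18$. Apply the last display with $L=2^j$ and $\mu=\eta2^jj^2/18$, and sum over $j$. The result follows from $216\sum_jj^{-2}<360$. ∎

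Since $(b-a)m(a)\le E\int_a^bM_r\,dr$, Lemma 6 with $\eta=1440/(b-a)$ yields
$$m(a)\le\frac{1440}{(b-a)^2}\int_a^bE\Phi(X_r)\,dr+\frac{m(b)}4.$$
Apply this on $[a_j,a_{j+1}]$, where $a_j=t-2^{-j}(t-a)$. Multiply by $4^{-j}$ and sum over $j\ge0$. Since $m\le1$, the sum telescopes to
$$m(a)\le\frac{5760}{(t-a)^2}\int_a^tE\Phi(X_r)\,dr\qquad(0\le a<t).\tag{12}$$
Taking $a=0$ and $\theta=1$ proves Theorem 3. ∎

## 5. A criterion on a fixed graph

For a vertex $v$ and a constant $\alpha\in[0,\infty)$, consider two conditions.

* **(H1)** For all $0\le a<b\le1$, $\ \mathcal C(at,bt)/t\to2\alpha(b-a)$ in $P_v$-probability.
* **(H2)** The graph is transient, and
$$\lim_{L\to\infty}\limsup_{t\to\infty}\frac1t\int_0^tE_v(\Phi(X_r)-L)_+\,dr=0.$$

**Theorem 7.** Condition (H1) implies $\liminf_t t\,p_t(v)\ge1/\alpha$. If (H2) also holds, then $\alpha>0$ and CRW is mean-field at $v$ with constant $\alpha$.

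*Proof.* Fix $\lambda\in(0,\infty]$. For the time horizon $t$, use the initial density $\theta=\min\{1,\lambda/t\}$. We shall prove
$$t\,u_t(v)\to\frac1{\alpha+1/\lambda},\tag{13}$$
and the lower bound in (13) will use only (H1).

**Step 1: the lower bound.** Let $0\le A<B\le t$ and $\ell>0$, and define $\sigma_y$ from the starting time $A$. For $s<\sigma_\ell$, only levels $y<\ell$ contribute to (7). Therefore
$$\int_A^{B\wedge\sigma_\ell}K_r\,dr\le\int_0^\ell\mathbf 1\{\sigma_y\le B\}\int_{\sigma_y}^Bg(\sigma_y,r)K_r\,dr\,dy.$$
By (6), the conditional expectation of the right side given $\mathcal F_A$ is at most $\frac\ell2E[M_B^2\mid\mathcal F_A]$. Optional stopping at $B\wedge\sigma_\ell$ now gives
$$M_A\ge E\Big[M_B-\frac\ell2M_B^2-\theta\,\mathbf 1\{\mathcal C(A,B)\ge\ell\}\Bigm|\mathcal F_A\Big].\tag{14}$$

Let $\lambda<\infty$ and $t\ge\lambda$. Fix $\alpha'>\alpha$ and an integer $n\ge2\alpha'\lambda$. The map $\psi(z)=z-\alpha'z^2/n$ sends $[0,\lambda]$ into itself, and is nondecreasing and 1-Lipschitz there.

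Put $Z_i=tM_{it/n}\in[0,\lambda]$, so that $Z_n=\lambda$. Define $z_n=\lambda$ and $z_i=\psi(z_{i+1})$. Applying (14) with $\ell=2\alpha't/n$ gives
$$E(z_i-Z_i)_+\le E(z_{i+1}-Z_{i+1})_++\lambda\,P_v\Big(\mathcal C\big(\tfrac{it}n,\tfrac{(i+1)t}n\big)\ge\tfrac{2\alpha't}n\Big).$$
The last probability tends to 0 by (H1). Hence $\liminf_t t\,u_t(v)\ge z_0$. The recursion for $z_i$ gives
$$\frac1{z_0}\le\frac1\lambda+\frac{\alpha'}{1-\alpha'\lambda/n}.$$
Let $n\to\infty$ and then $\alpha'\downarrow\alpha$. This proves the lower bound in (13) for finite $\lambda$. Since $p_t\ge u_t$, letting $\lambda\to\infty$ proves it for $\lambda=\infty$.

From now on, assume (H2) as well. By (9) and (12),
$$E\,\mathcal E(0,t)=O(t),\qquad t\,m(ct)=O(1)\quad\text{for each }c<1.\tag{15}$$
Cauchy–Schwarz and (9) give $t^2\le\mathcal C(0,t)\,\mathcal E(0,t)$. So $\mathcal C(0,t)/t$ cannot tend to 0 in probability, and $\alpha>0$.

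**Step 2: uniform integrability.** Fix $c<1$. Suppose that $s_t\le ct$ is deterministic, that $V_t\in[0,1]$ is $\mathcal F_{s_t}$-measurable, and that $EV_t\to0$. We claim that
$$t\,E[M_{s_t}V_t]\to0.\tag{16}$$

Fix $c'\in(c,1)$ and $\kappa>0$. By the submartingale property and Lemma 6 with $\eta=\kappa/t$,
$$(c'-c)\,t\,E[M_{s_t}V_t]\le E\Big[V_t\int_{ct}^{c't}M_r\,dr\Big]\le\kappa\,E\Big[\frac{V_t}t\int_0^t\Phi(X_r)\,dr\Big]+\frac{360\,t\,m(c't)}\kappa.$$
The first term on the right tends to 0, by (H2) and the bound $\Phi\le L+(\Phi-L)_+$. The second is $O(1/\kappa)$ by (15). Letting $\kappa\to\infty$ proves (16).

**Step 3: the upper bound.** Fix $0\le a<b<c<1$, and put $A=at$, $B=bt$, $C=ct$. Define $\sigma_y$ from the starting time $A$. For $s\in[B,C]$ let
$$U_s=\int_0^\infty g(\sigma_y,s)\mathbf 1\{\sigma_y\le B\}\,dy\in[0,1].$$
This is the expected number of walkers at $X_s$ at time $s$ that met $X$ during $[A,B]$.

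The expected number of walkers that meet $X$ during both $[A,B]$ and $[B,C]$ is
$$D=\mathcal C(A,B)+\mathcal C(B,C)-\mathcal C(A,C).$$
By (H1), $D/t\to0$ in probability. By Cauchy–Schwarz,
$$\int_B^CU_s\,ds=\sum_z\mathsf E\big[\Lambda_z(B,C);\ Y^z\text{ meets }X\text{ during }[A,B]\big]\le\sqrt{D\,\mathcal E(B,C)}.$$
By (15), the bounded variable $t^{-1}\int_B^CU_s\,ds$ tends to 0 in probability, and hence in mean. So we may choose a deterministic $s=s_t\in[B,C]$ with $EU_s\to0$. Then (16) gives $E[U_sM_s]=o(1/t)$.

Let $0<\alpha'<\alpha$ and $\ell=2\alpha'(b-a)t$. Apply the left inequality of (6) at $\sigma_y$ on the event $\{\sigma_y\le B\}$, and integrate over $y\in(0,\ell)$. By (7),
$$\int_0^\ell E[M_{\sigma_y}^2;\,\sigma_y\le B]\,dy\le E[U_sM_s]+2\big(m(C)-m(A)\big).\tag{17}$$
Uniformly in $y\le\ell$, optional stopping, (H1) and (16) give
$$E[M_{\sigma_y};\,\sigma_y\le B]\ge m(A)-E[M_B;\,\mathcal C(A,B)<\ell]=m(A)-o(1/t).$$
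Put $f_t(a)=t\,m(at)$. Using Jensen's inequality on the left of (17), together with (15), we obtain
$$f_t(c)-f_t(a)\ge\alpha'(b-a)f_t(a)^2-o(1).$$

Choose a sequence of times along which $f_t(0)$ tends to its limsup, and $f_t(a)$ tends to a limit $f(a)$ for every rational $a\in[0,1)$. By (15), $f$ is finite. It is nondecreasing, at most $\lambda$, and positive by Step 1. Letting $b\uparrow c$ and $\alpha'\uparrow\alpha$ gives
$$f(c)\ge f(a)+\alpha(c-a)f(a)^2\qquad\text{for rational }0\le a<c<1.$$
Fix a rational $c\in(0,1)$ and put $h=c/n$. For $0\le i<n$ it follows that
$$\frac1{f(ih)}-\frac1{f((i+1)h)}\ge\frac{\alpha h}{1+\alpha hf(c)}.$$
Summing over $i$ and letting $n\to\infty$ gives $1/f(0)\ge\alpha c+1/\lambda$. Letting $c\uparrow1$ completes the proof of (13).

**Step 4: (M1)–(M3).** The case $\lambda=\infty$ of (13) is (M1). For finite $\lambda$, (1) and (13) give
$$\mathbb E\big[(1-\lambda/t)^{N_t(v)}\bigm|N_t(v)>0\big]=1-\frac{u_t(v)}{p_t(v)}\to\frac1{1+\alpha\lambda}.$$
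For $\lambda'>\lambda$ and large $t$ we have $e^{-\lambda'/t}\le1-\lambda/t\le e^{-\lambda/t}$. So the conditional Laplace transform of $N_t(v)/t$ has the same limit, which proves (M2).

For (M3), take $\theta=1$ and $r<s$. Let $\Gamma$ be the set of sites from which a particle at time $r$ would be at $v$ at time $s$. This set is finite and independent of $\xi_r$, and it contains $v$ with probability $q_{s-r}(v,v)$. Condition on $\Gamma$, and apply Lemma 4 to $\{v\}$ and $\Gamma$ when $v\notin\Gamma$. This gives
$$\mathbb P(v\in\xi_r,\ v\in\xi_s)\le p_r(v)\,q_{s-r}(v,v)+p_r(v)\,p_s(v).$$
Thus $O_t=\int_0^t\mathbf 1\{v\in\xi_s\}\,ds$ satisfies $\operatorname{Var}O_t\le2R(v)\,\mathbb EO_t$. By (M1), $\mathbb EO_t\sim\alpha^{-1}\log t$. Chebyshev's inequality and Borel–Cantelli give (M3) along $t=e^{n^2}$, and monotonicity of $O_t$ gives the full limit. ∎

## 6. Proof of Theorem 2

We use the ergodic theorems of Birkhoff, Kingman and Hopf [12]. Hopf's theorem states that if a Markov operator $Q$ preserves a probability measure and $F$ is integrable, then $n^{-1}\sum_{i<n}Q^iF$ converges almost surely.

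**Stationarity in continuous time.** Start $X$ at $o$. Under $\mathbf P$ its holding times form a stationary positive sequence. Their sum is therefore infinite, and there is no explosion.

Let $\vartheta_s$ be the time shift on pairs $(G,X)$, and let $H$ be the first jump time. The law of $(G,X)$ is invariant under $\vartheta_H$. Hence the finite measure
$$\nu(F)=\mathbf EE_o\int_0^HF\circ\vartheta_s\,ds$$
is invariant under every $\vartheta_t$. Indeed, for bounded $F$,
$$\nu(F\circ\vartheta_t)-\nu(F)=\mathbf EE_o\Big[\int_H^{H+t}F\circ\vartheta_s\,ds-\int_0^tF\circ\vartheta_s\,ds\Big]=0.$$
By lack of memory, $\nu(F)=\mathbf E[E_oF/\deg(o)]$. So $(G,X)$ is stationary under $\hat{\mathbf P}$. Since $q_1(o,v)>0$ for all $v$, any property that holds almost surely at the root holds almost surely at every vertex.

For each $T>0$, the invariant $\sigma$-field of $\vartheta_T$ agrees with $\mathcal I$ up to null sets. To see this, let $A$ be an invariant event and put $h(x)=P_x(A)$. The sequence $h(X_{nT})$ is stationary and converges to $\mathbf 1_A$, so it is almost surely constant. As $q_T(o,x)>0$, we get $h(x)=\mathbf 1_A$ for every $x$.

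**Condition (H1).** By (11) and stationarity,
$$c_T:=\hat{\mathbf E}\big[E_o\mathcal C(0,T)\bigm|\mathcal I\big]=1+2\int_0^T\hat{\mathbf E}[\alpha_s(o)\mid\mathcal I]\,ds.$$
Since $\deg(o)\ge\alpha_s(o)\downarrow\alpha_\infty(o)$, the variable $c_T$ is integrable and $c_T/T\to2\alpha$. Kingman's theorem and monotonicity give $\mathcal C(0,t)/t\to2\alpha$ almost surely.

For $0\le a<b$ and any integer $T\ge1$, subadditivity gives
$$\mathcal C(0,bt)-\mathcal C(0,at)\le\mathcal C(at,bt)\le\sum_{i=\lfloor at/T\rfloor}^{\lfloor bt/T\rfloor}\mathcal C(iT,(i+1)T).$$
After division by $t$, the left side tends to $2\alpha(b-a)$. The right side tends to $(b-a)c_T/T$ by Birkhoff's theorem. Letting $T\to\infty$, we find that for almost every $G$ and every $v$,
$$\mathcal C(at,bt)/t\to2\alpha(b-a)\quad\text{for all }0\le a<b,\qquad P_v\text{-almost surely}.\tag{18}$$

Theorem 7 now gives the bound in part 1. In particular $\int_0^\infty p_t(v)\,dt=\infty$, which is equivalent to site recurrence by [4, Proposition 1].

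**Condition (H2).** Suppose $\hat{\mathbf E}\Phi(o)<\infty$, so that $G$ is almost surely transient. Apply Hopf's theorem to the time-one operator and the function $\int_0^1E_o(\Phi(X_r)-L)_+\,dr$. It shows that
$$F_L=\lim_{t\to\infty}\frac1t\int_0^tE_o(\Phi(X_r)-L)_+\,dr$$
exists almost surely. By Fatou's lemma, $\hat{\mathbf E}F_L\le\hat{\mathbf E}(\Phi(o)-L)_+\to0$. Since $F_L$ decreases in $L$, (H2) holds almost surely at $o$, and hence at every vertex. Theorem 7 gives $\alpha>0$ and (M1)–(M3).

Finally, Theorem 3 bounds $t\,p_t(o)$ by a constant times $t^{-1}\int_0^tE_o\Phi(X_r)\,dr$. These are averages of conditional expectations of identically distributed integrable variables, so they are uniformly integrable. Convergence in $L^1(\hat{\mathbf P})$ follows. ∎

## 7. Proof of Theorem 1

Let $T,T'$ be independent Galton–Watson trees with roots $o,o'$, and let $G$ be obtained by adding the edge $oo'$. This is the augmented Galton–Watson tree of Lyons, Pemantle and Peres [13].

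Given $\deg(o)$, the subtrees attached to the neighbours of $o$ are independent Galton–Watson trees. So a uniform neighbour of $o$ may be taken to be $o'$, and $(G,o)$ is stationary by symmetry. It remains stationary when conditioned to be infinite. Let $\mathbf P$ be this conditioned law.

**Resistance.** Given that $T$ is infinite, the vertices with an infinite line of descent form a Galton–Watson tree without leaves, which branches with positive probability [14, Chapter 5]. Keep at most the first two children of each vertex of that tree. The result is a binary tree with a stem, whose edges have been replaced by paths. The path lengths $\ell_{n,i}$, for $n\ge0$ and $1\le i\le2^n$, are stochastically bounded by a single geometric law.

The unit flow that splits equally at each branch point gives, by Thomson's principle,
$$R_T(o)\le\sum_{n\ge0}4^{-n}\sum_{i=1}^{2^n}\ell_{n,i}.$$
This has a finite second moment by Minkowski's inequality. Since $R_G(o)\le\min\{R_T(o),\,1+R_{T'}(o')\}$, we get $\hat{\mathbf E}\Phi_G(o)<\infty$.

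By Section 6, (18) and (H2) almost surely hold at every vertex of $G$, with some $\alpha=\alpha(G)>0$. Fix such a $G$ in which $T$ is infinite and transient. We transfer both conditions to $T$. Until they hit $o$, the walks on $T$ and on $G$ started from $x\in T$ have the same law. In particular, the walk on $T$ does not explode.

**Transfer of (H2).** Split the time spent at $x\in T$ at the first visit to $o$. Since $\int_0^\infty q^T_t(o,x)\,dt\le R_T(o)$ by symmetry, this gives
$$R_T(x)\le R_G(x)+R_T(o).$$
Hence $\Phi_T\le c\,\Phi_G$ on $T$ for some finite $c=c(T)$.

The walk on $T$ makes on average at most $R_T(o)$ jumps from $o$ to any given neighbour. Decomposing into excursions from $o$, we obtain for any $F\ge0$ on $G$ and $v\in T$,
$$E_v^T\!\int_0^t\!F(X_r)\,dr\le E_v^G\!\int_0^t\!F(X_r)\,dr+R_T(o)\Big(F(o)+\sum_{y\in T,\,y\sim o}E_y^G\!\int_0^t\!F(X_r)\,dr\Big).$$
Taking $F=(c\,\Phi_G-L)_+$ proves (H2) at every vertex of $T$.

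**Transfer of (H1).** For $x\in T$ let $h(x)$ be the probability of ever hitting $o$. It is the same in $T$ and in $G$.

Consider a path that lies in $T\setminus\{o\}$ during $[A,B]$. Let $\mathcal C_T$ and $\mathcal C_G$ be its capacities in the two graphs, and let $\varepsilon$ be the maximum of $h$ along it during $[A,B]$. Let $\mathcal C^\circ$ be the expected number of walkers that meet the path during $[A,B]$ and avoid $o$ throughout $[A,B]$. This number is the same in both graphs.

A walker that meets the path and also visits $o$ must visit $o$ after its first meeting or before its last meeting. The counting measure is reversible, so we may apply the strong Markov property both to the walkers and to their time reversals. This gives
$$(1-2\varepsilon)\,\mathcal C_H(A,B)\le\mathcal C^\circ\le\mathcal C_H(A,B),\qquad H\in\{T,G\}.\tag{19}$$

Now let $X$ be the walk on $T$ from $v$. By transience it eventually avoids $o$. Also $h(X_r)\to0$ almost surely, because $h(X_r)$ is a nonnegative supermartingale whose mean tends to 0.

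Consider the path property
$$\mathcal C_G(at,bt)/t\to2\alpha(b-a)\quad\text{for all }0<a<b.$$
By monotonicity of capacity, it is unaffected by time shifts of the path. It holds $P^G_x$-almost surely for every $x$. So it holds $P_x^T$-almost surely on the event of never hitting $o$. By the Markov property at integer times, it holds $P_v^T$-almost surely.

By (19), the same property holds with $\mathcal C_T$ in place of $\mathcal C_G$. It extends to $a=0$: monotonicity gives the lower bound, and subadditivity over the intervals $[2^{-j-1}bt,2^{-j}bt]$, down to a fixed large time, gives the upper bound. This proves (H1) on $T$.

**The constant.** By Theorem 7, almost surely on $\{|T|=\infty\}$, CRW on $T$ is mean-field at every vertex with constant $\alpha(G)$. The same holds for $T'$.

Given that both trees are infinite, $\lim_t t\,p_t^T(o)$ and $\lim_t t\,p_t^{T'}(o')$ are therefore independent and almost surely equal. Hence they are deterministic. It follows that $\alpha(G)$ is $\mathbf P$-almost surely constant. With $\mathbf E_0$ denoting expectation for the unconditioned tree $G$,
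$$\alpha=\hat{\mathbf E}\,\alpha_\infty(o)=\frac{\mathbf E_0[\alpha_\infty(o)/\deg(o);\ |G|=\infty]}{\mathbf E_0[1/\deg(o);\ |G|=\infty]}.$$
The numerator equals $\beta$, because the neighbours of $o$ are exchangeable and two walks on a finite graph almost surely meet. The denominator equals $\sum_k\pi_k(1-\varrho^{k+1})/(k+1)$. ∎

## 8. Examples and the resistance hypothesis

**Transitive graphs.** Every transitive graph is stationary, and $\Phi$ is a finite constant when the graph is transient. Taking $z=v$ and $t\to\infty$ in (10) gives $1=\alpha R(v)$. So Theorem 2 gives $t\,p_t(v)\to R(v)$.

**Percolation.** The cluster of the origin in supercritical bond percolation on $\mathbb Z^d$, conditioned to be infinite, is unimodular. Barlow [2] proved that the on-diagonal heat kernel at the origin of the constant-speed walk is at most $Ct^{-d/2}$ for $t\ge S$, where $S$ has a stretched exponential tail. For $d\ge3$ this gives $R(o)\le S+C'$, so part 2 of Theorem 2 applies.

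**The power of $R$ cannot be lowered.** Attach to each vertex of the 3-regular tree a pendant path. Take the lengths independent, distributed as a variable $\ell$ with $\Pr(\ell\ge n)\sim n^{-2}\log n$. Bias by $1+\ell$ at a fixed vertex and choose the root uniformly on its path, base included. This gives a unimodular law $\hat{\mathbf P}$ with bounded degrees. Since $R(o)\le1+\ell$, we have $\hat{\mathbf E}R(o)^\gamma<\infty$ for every $0<\gamma<1$.

For large $t$, with probability at least $c\,t^{-1/2}\log t$ the root lies on a pendant path at distance at least $\sqrt t$ from both ends. On that event, the one-dimensional return estimate gives $p_t(o)\ge q_t(o,o)\ge c\,t^{-1/2}$. Hence $t\,\hat{\mathbf E}p_t(o)\ge c^2\log t$, and the $L^1$ convergence in Theorem 2 fails. We do not claim that the logarithmic factor in $\Phi$ is optimal.

## References

1. R. Arratia, Limiting point processes for rescalings of coalescing and annihilating random walks on $\mathbb Z^d$. *Ann. Probab.* 9 (1981).
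2. M. T. Barlow, Random walks on supercritical percolation clusters. *Ann. Probab.* 32 (2004).
3. I. Benjamini and N. Curien, Ergodic theory on stationary random graphs. *Electron. J. Probab.* 17 (2012).
4. I. Benjamini, E. Foxall, O. Gurel-Gurevich, M. Junge and H. Kesten, Site recurrence for coalescing random walk. *Electron. Commun. Probab.* 21 (2016). arXiv:1510.04721.
5. J. van den Berg and H. Kesten, Asymptotic density in a coalescing random walk model. *Ann. Probab.* 28 (2000).
6. J. van den Berg and H. Kesten, Randomly coalescing random walk in dimension $\ge3$. In *In and Out of Equilibrium*, Birkhäuser, 2002.
7. M. Bramson and D. Griffeath, Asymptotics for interacting particle systems on $\mathbb Z^d$. *Z. Wahrsch. Verw. Gebiete* 53 (1980).
8. A. Drewitz, J. Gärtner, A. F. Ramírez and R. Sun, Survival probability of a random walk among a Poisson system of moving traps. arXiv:1010.3958.
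9. E. Foxall, T. Hutchcroft and M. Junge, Coalescing random walk on unimodular graphs. *Electron. Commun. Probab.* 23 (2018). arXiv:1701.02653.
10. T. E. Harris, A correlation inequality for Markov processes in partially ordered state spaces. *Ann. Probab.* 5 (1977).
11. J. Hermon, S. Li, D. Yao and L. Zhang, Mean field behavior during the Big Bang regime for coalescing random walks. *Ann. Probab.* 50 (2022), 1813–1884. arXiv:2105.11585.
12. U. Krengel, *Ergodic Theorems*. De Gruyter, 1985.
13. R. Lyons, R. Pemantle and Y. Peres, Ergodic theory on Galton–Watson trees: speed of random walk and dimension of harmonic measure. *Ergodic Theory Dynam. Systems* 15 (1995).
14. R. Lyons and Y. Peres, *Probability on Trees and Networks*. Cambridge University Press, 2016.
15. S. Sawyer, A limit theorem for patch sizes in a selectively-neutral migration model. *J. Appl. Probab.* 16 (1979).
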